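\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\cT{\mathcal T}
\newcommand\cG{\mathcal G}
\newcommand\cC{\mathcal C}
\newcommand\ind[1]{\mathbf 1\{#1\}}
\newcommand\tO{\widetilde O}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}

\title{Distinct fringe subtrees in conditioned Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number $D(\cT_n)$ of distinct fringe subtrees of a conditioned Galton--Watson tree with $n$ nodes is the size of its minimal directed acyclic graph. For every critical offspring distribution with variance $0<\sigma^2<\infty$, and for ordered as well as unordered subtrees, we prove that $D(\cT_n)$ is asymptotically normal, with variance asymptotic to $(4/\pi-1)n/\sigma^2$.
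\end{abstract}

\maketitle

Section~\ref{Sdef} sets up the model and Section~\ref{Smain} states the results. The central limit theorem is deduced in Section~\ref{Spf} from lemmas that occupy Sections~\ref{Sadd}--\ref{Srem}. Section~\ref{Sjoint} extends it to the joint law of the ordered and unordered counts.

\section{Definitions}\label{Sdef}

\subsection{Distinct fringe subtrees}
Let $\Omega$ be a finite or countable set of \emph{symbols}. Each symbol $\omega$ has an arity $d(\omega)\ge0$, and some symbols are declared \emph{commutative}. A \emph{tree} is a finite ordered rooted tree in which each node carries a symbol whose arity is its number of children. Its \emph{size} $|T|$ is its number of nodes. The \emph{fringe subtree} $T_v$ consists of $v$ and all its descendants. The \emph{branches} of $T$ are the fringe subtrees at the children of the root.

Two trees are \emph{equivalent} if one is obtained from the other by reordering the children of nodes with commutative symbols. A \emph{class} is an equivalence class. Let $N_\tau(T)$ be the number of nodes $v$ with $T_v$ in the class $\tau$, and let
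\[
D(T):=\sum_\tau\ind{N_\tau(T)\ge1}.
\]
If every class is stored only once, $T$ becomes a directed acyclic graph with $D(T)$ nodes. This is the usual compression of a tree by sharing common subexpressions.

The two basic cases have one symbol of each arity. If no symbol is commutative, $D(T)$ counts distinct ordered fringe subtrees. If all are, it counts non-isomorphic rooted ones.

\subsection{Conditioned Galton--Watson trees}
Let $\omega_1,\omega_2,\dots$ be independent random symbols with a common law $(p_\omega)$, where all $p_\omega>0$, and put $\xi:=d(\omega_1)$. We assume throughout that
\begin{equation}\label{ass}
\E\xi=1,\qquad 0<\sigma^2:=\Var\xi<\infty,\qquad \sum_\omega p_\omega\log(1/p_\omega)<\infty.
\end{equation}
The last condition follows from the first when the number of symbols of each arity is bounded. Let $\cT$ be the Galton--Watson tree whose nodes have independent symbols with this law. Let $u_k:=\P(|\cT|=k)$, and let $\cT_k$ be $\cT$ conditioned on having size $k$. Only sizes with $u_k>0$ are considered. The model includes uniformly random plane trees, $d$-ary trees, Cayley trees and expressions over a finite signature; see \cite{J12}.

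Flajolet, Sipala and Steyaert \cite{FSS} found in 1990 that $\E D(\cT_n)$ is asymptotic to a constant times $n/\sqrt{\log n}$ for the usual ordered families; see also \cite{BLMN,RW}. Seelbach Benkner and Wagner \cite{SW} proved concentration, and gave upper and lower bounds of the same order for unordered subtrees. Wagner \cite{W24} determined the leading constant for binary search trees, by a method that applies to other models too. All these results concern the size of $D(\cT_n)$ rather than its fluctuations. As far as we know, neither the order of the variance nor a limit law has been found, even for uniformly random binary trees.

We use three standard facts; see \cite{J12,J16}. Let $S_k:=\sum_{i\le k}d(\omega_i)$, let $h$ be the greatest common divisor of the arities, and let $\beta:=(2\pi\sigma^2)^{-1/2}$. First, the local limit theorem says that
\begin{equation}\label{llt}
\P(S_k=i)=hk^{-1/2}\bigl(\beta e^{-(i-k)^2/(2\sigma^2k)}+o(1)\bigr)
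\end{equation}
uniformly in $i\in h\mathbb Z$. Second, $r$ independent copies of $\cT$ have total size $k$ with probability
\begin{equation}\label{dwass}
\frac rk\P(S_k=k-r)=O(rk^{-3/2}).
\end{equation}
In particular, $u_k\sim h\beta k^{-3/2}$ for $k\equiv1\pmod h$.

Third, call the list of the symbols of a tree in depth-first order its \emph{code}. Conditioned on $S_k=k-1$, exactly one cyclic shift of $(\omega_1,\dots,\omega_k)$ is a code. The resulting tree is distributed as $\cT_k$, and its fringe subtrees correspond to the cyclic intervals that are codes. We call this the \emph{cyclic representation}. By \eqref{llt}, the conditioning multiplies the probability of any event by $O(\sqrt k)$, and that of an event determined by at most $k/2$ fixed coordinates by $O(1)$.

\subsection{Additive functionals}
A real function $g$ on trees, called a \emph{toll}, defines the additive functional $G(T):=\sum_v g(T_v)$. We write $\mu_g:=\E g(\cT)$. If $g$ is bounded and vanishes on all large trees, we put
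\begin{equation}\label{Gamma}
\Gamma(g):=2\E\bigl[g(\cT)\bigl(G(\cT)-\mu_g|\cT|\bigr)\bigr]-\Var g(\cT)-\mu_g^2/\sigma^2 .
\end{equation}
This is Janson's expression for the asymptotic variance \cite[(1.17)]{J16}.

Let $w(\tau):=\P(\cT\in\tau)$, and let $w(T)$ be the value of $w$ on the class of $T$. If $T$ has root symbol $\omega$ and branches $T_1,\dots,T_d$, then
\begin{equation}\label{prod}
w(T)=p_\omega\,\nu(T)\prod_{i=1}^d w(T_i).
\end{equation}
Here $\nu(T)$ is the number of distinct arrangements of the classes of the branches if $\omega$ is commutative, and $\nu(T)=1$ otherwise. Hence $I(T):=-\log w(T)$ is an additive functional with toll $\iota(T):=-\log(p_\omega\nu(T))$. Since $|\iota(T)|\le\log(1/p_\omega)+\log d!$, the constant
\[
H:=\E\iota(\cT)
\]
is finite by \eqref{ass}. Lemma~\ref{LH} shows that $H>0$.

\subsection{Some further notation}
Let $X_j(T)$ be the number of fringe subtrees of size $j$. Functions that are constant on classes are applied to classes too, as in $|\tau|$ and $N_\tau(\tau')$. For large $n$ we put
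\[
K:=\frac{\log n}H,\qquad \ell:=\lceil\log^3n\rceil,\qquad \lambda_\tau:=nw(\tau),\qquad\lambda(T):=nw(T).
\]
Positive constants $c,C$ depend only on the model, and $\tO(x)$ means $O(x\log^Cn)$.

\section{Main results}\label{Smain}

Our first theorem gives the variance and the limit law, together with a centering that is accurate on the scale of the fluctuations.

\begin{theorem}\label{T1}
Assume \eqref{ass}, and let
\[
m_n:=\sum_\tau\bigl(1-e^{-nw(\tau)}\bigr),\qquad \gamma^2:=\Bigl(\frac4\pi-1\Bigr)\frac1{\sigma^2}.
\]
Then, as $n\to\infty$,
\begin{gather}
\frac{D(\cT_n)-m_n}{\sqrt n}\dto N(0,\gamma^2),\label{clt}\\
\E D(\cT_n)=m_n+o(\sqrt n),\qquad \Var D(\cT_n)\sim\gamma^2n.\label{mom}
\end{gather}
Moreover,
\begin{equation}\label{mn}
m_n\sim\sqrt{\frac{2H}{\pi\sigma^2}}\;\frac n{\sqrt{\log n}}.
\end{equation}
\end{theorem}

Thus the mean depends on the notion of equivalence, through $H$, while the asymptotic variance depends on $\sigma^2$ alone. The new statements are \eqref{clt} and \eqref{mom}. Formula \eqref{mn} is included for completeness; compare \cite{FSS,SW,W24}.

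The proof builds on two ideas of Cai and Janson \cite{CJ}, who showed that the number of all subtrees of $\cT_n$ is asymptotically log-normal. They take logarithms in a product recursion to obtain an additive functional. They then bound the variance from below by conditioning on a core, outside which the fringe subtrees are independent. We apply the first idea to \eqref{prod}, which locates the size at which fringe subtrees stop repeating. Logarithms of this kind also appear in \cite{SW,W24,OW}, and cutting at a logarithmic size goes back at least to Devroye \cite{Dev}. We use the second idea to show that $H>0$, to replace $D$ by an additive functional whose toll depends on $n$, and to prove that this functional is asymptotically normal.

Two notions of equivalence give counts that are jointly normal.

\begin{theorem}\label{T2}
Assume \eqref{ass}. Let $D_1$ and $D_2$ be the counts for two choices of the set of commutative symbols, with constants $H_1\ge H_2$, and let $r:=H_2/H_1$. Then the pair $n^{-1/2}\bigl(D_a(\cT_n)-\E D_a(\cT_n)\bigr)_{a=1,2}$ converges in distribution, and with its covariance matrix, to a centered normal vector. Moreover,
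\begin{equation}\label{cov}
\frac{\Cov\bigl(D_1(\cT_n),D_2(\cT_n)\bigr)}n\to\frac2{\pi\sigma^2}\Bigl(\sqrt r+\frac{1-\sqrt{1-r}}{\sqrt r}-\arcsin\sqrt r\Bigr).
\end{equation}
\end{theorem}

\begin{remark}
The number $m_n$ is also the expected number of classes seen among a Poisson($n$) number of independent copies of $\cT$, an urn scheme of the type studied by Karlin \cite{Karlin}. In that scheme the variance is at most $m_n=o(n)$. So independent sampling predicts the mean of $D(\cT_n)$ up to $o(\sqrt n)$, but gives the wrong order for its variance.
\end{remark}

\section{Proof of Theorem \ref{T1}}\label{Spf}

\begin{proof}[Proof of Theorem \ref{T1}]
Write $N_\tau:=N_\tau(\cT_n)$. Define the toll
\[
f(T):=\bigl(1-e^{-\lambda(T)}\bigr)\ind{|T|\le\ell},
\]
with additive functional $F$ and mean $\mu:=\mu_f$. Put
\begin{equation}\label{Wtau}
W_\tau:=\ind{N_\tau=0}-e^{-\lambda_\tau}+e^{-\lambda_\tau}(N_\tau-\lambda_\tau).
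\end{equation}
The difference $\ind{N_\tau\ge1}-(1-e^{-\lambda_\tau})$ equals
\[
\begin{cases}
(N_\tau-\lambda_\tau)-f(\tau)(N_\tau-\lambda_\tau)-W_\tau,&|\tau|\le\ell,\\
(N_\tau-\lambda_\tau)-(N_\tau-1)_++(\lambda_\tau-1+e^{-\lambda_\tau}),&|\tau|>\ell.
\end{cases}
\]
Since $\sum_\tau N_\tau=\sum_\tau\lambda_\tau=n$, summation over $\tau$ gives
\begin{equation}\label{decomp}
D(\cT_n)-m_n=-\bigl(F(\cT_n)-n\mu\bigr)-W-U+\varepsilon_n,
\end{equation}
where
\[
W:=\sum_{|\tau|\le\ell}W_\tau,\quad U:=\sum_{|\tau|>\ell}(N_\tau-1)_+,\quad \varepsilon_n:=\sum_{|\tau|>\ell}(\lambda_\tau-1+e^{-\lambda_\tau}).
\]

By Lemma~\ref{Ltail}, $\sum_{|\tau|>\ell}w(\tau)^2\le n^{-6}$, and so $0\le\varepsilon_n\le n^{-4}$. Two different equivalent fringe subtrees are disjoint, so the cyclic representation gives $\P(U>0)\le Cn^{5/2}n^{-6}$. As $U\le n$, we have $\E U^2\to0$. Lemma~\ref{LW} shows that $\E W^2=o(n)$. Therefore
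\begin{equation}\label{L2}
\E\bigl(D(\cT_n)-m_n+F(\cT_n)-n\mu\bigr)^2=o(n).
\end{equation}
By Lemma~\ref{Lclt}, both \eqref{clt} and \eqref{mom} follow if $\Gamma(f)\to\gamma^2$.

Let $\bar F(T):=\sum_ve^{-\lambda(T_v)}$. Then $F(T)=|T|-\bar F(T)$ whenever $f(T)\ne0$, so
\begin{equation}\label{Gf}
\Gamma(f)=2(1-\mu)\E\bigl[f(\cT)|\cT|\bigr]-2\E\bigl[f(\cT)\bar F(\cT)\bigr]-\Var f(\cT)-\frac{\mu^2}{\sigma^2}.
\end{equation}
Lemma~\ref{Lasym} gives $1-\mu\sim2\beta K^{-1/2}$ and $\E[f(\cT)|\cT|]\sim2\beta K^{1/2}$. In particular $\mu\to1$, and $\Var f(\cT)\le1-\mu\to0$. Since $f(\tau')\le\lambda_{\tau'}$,
\begin{equation}\label{eta}
0\le\E\bigl[f(\cT)\bar F(\cT)\bigr]\le\eta_n:=\frac1n\sum_{\tau,\tau'}N_\tau(\tau')\lambda_{\tau'}^2e^{-\lambda_\tau},
\end{equation}
and $\eta_n\to0$ by Lemma~\ref{Lgeo}. Thus $\Gamma(f)\to8\beta^2-\sigma^{-2}=\gamma^2$.

Finally, $m_n=n\E\bigl[(1-e^{-\lambda(\cT)})/\lambda(\cT)\bigr]\sim2\beta nK^{-1/2}$ by Lemma~\ref{Lasym}, which is \eqref{mn}.
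\end{proof}

\section{Additive functionals with a varying toll}\label{Sadd}

\subsection{The first two moments}
The calculations in this subsection follow \cite[Sections 5--6]{J16}. We repeat them because we need symbols, arbitrary $h$, and uniformity in the toll. Put
\[
q_k(j):=\frac{\P(S_{k-j}=k-j)}{\P(S_k=k-1)},\qquad q_k(j,j'):=\frac{\P(S_{k-j-j'}=k-j-j'+1)}{\P(S_k=k-1)}.
\]
By \eqref{llt},
\begin{equation}\label{qb}
q_k(j)\le C\sqrt{\frac k{k-j+1}},\qquad q_k(j,j')\le C\sqrt{\frac k{k-j-j'+1}}.
\end{equation}
A cycle of length $k$ has $k(k-j-j'+1)$ ordered pairs of disjoint intervals of lengths $j$ and $j'$, and two fringe subtrees are either nested or disjoint. With $g_j:=\E[g(\cT);|\cT|=j]$, the cyclic representation therefore gives
\begin{align}
\E G(\cT_k)&=k\sum_{j\le k}q_k(j)g_j,\label{m1}\\
\E G(\cT_k)^2&=k\sum_{j\le k}q_k(j)\E\bigl[g(\cT)(2G(\cT)-g(\cT));|\cT|=j\bigr]\notag\\
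&\qquad+k\sum_{j+j'\le k}(k-j-j'+1)q_k(j,j')g_jg_{j'}.\label{m2}
\end{align}

\begin{lemma}\label{Lvar}
As $k\to\infty$, uniformly over tolls with $|g|\le1$ that vanish on trees of size greater than $k^{1/3}$,
\[
\E G(\cT_k)=k\mu_g+o(\sqrt k),\qquad\Var G(\cT_k)=k\Gamma(g)+o(k).
\]
\end{lemma}

\begin{proof}
Let $r:=\lfloor k^{1/3}\rfloor$ and $\psi(t):=\E e^{it(\xi-1)}$. For $|t|\le\pi/h$ we have $|\psi(t)|\le e^{-ct^2}$ and $|\psi(t)-1|\le\sigma^2t^2/2$. Define
\[
\mathcal L(\phi):=\frac h{2\pi\P(S_k=k-1)}\int_{-\pi/h}^{\pi/h}e^{it}\psi(t)^{k-2r}\phi(t)\,dt,
\]
and let $v_0:=\psi^r$ and $v_j:=e^{-it}\psi^{r-j}$ for sizes $1\le j\le r$. Fourier inversion gives
\[
\mathcal L(v_0^2)=1,\qquad\mathcal L(v_0v_j)=q_k(j),\qquad\mathcal L(v_jv_{j'})=q_k(j,j').
\]
Also $v_j-v_0=-it+O(rt^2)$. Substitute $t=s/\sqrt k$ and let $Z\sim N(0,\sigma^{-2})$. By dominated convergence, uniformly in $j,j'\le r$,
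\begin{align*}
\sqrt k\,\mathcal L\bigl(v_0(v_j-v_0)\bigr)&\to-i\E Z=0,\\
k\,\mathcal L\bigl((v_j-v_0)(v_{j'}-v_0)\bigr)&\to-\E Z^2=-\sigma^{-2}.
\end{align*}
Hence $q_k(j)=1+o(k^{-1/2})$ and $q_k(j,j')=q_k(j)q_k(j')-(\sigma^{-2}+o(1))/k$. The first estimate and \eqref{m1} give the mean. Together they give
\[
(k-j-j'+1)q_k(j,j')-kq_k(j)q_k(j')=1-j-j'-\sigma^{-2}+o(1).
\]
Insert this in \eqref{m1}--\eqref{m2}, noting that $|g(2G-g)|\le 3r$. We obtain
\[
\frac{\Var G(\cT_k)}k=\E\bigl[g(\cT)(2G(\cT)-g(\cT))\bigr]+\mu_g^2-2\mu_g\E\bigl[g(\cT)|\cT|\bigr]-\frac{\mu_g^2}{\sigma^2}+o(1),
\]
which is $\Gamma(g)+o(1)$.
\end{proof}

The next lemma is a version of Aldous's law of large numbers for fringe subtrees \cite{Ald}.

\begin{lemma}\label{Llln}
Let $g$ be a fixed toll with $|g(T)|\le\chi(\omega)$, where $\omega$ is the root symbol of $T$ and $\E\chi(\omega_1)<\infty$. Then $G(\cT_k)/k\to\mu_g$ in $L^1$.
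\end{lemma}

\begin{proof}
For the part of $g$ supported on a finite set $\mathcal F$ of trees, this follows from Lemma~\ref{Lvar}. The remaining part is bounded by the toll $\chi\mathbf 1_{\mathcal F^c}$, where $\chi$ is evaluated at the root. The functional with toll $\chi$ has mean $k\E[\chi(\omega_1)\mid S_k=k-1]=k\E\chi(\omega_1)+o(k)$, by \eqref{llt} and dominated convergence. Subtracting the contribution of $\mathcal F$, the functional with toll $\chi\mathbf 1_{\mathcal F^c}$ has mean $k\E[\chi;\cT\notin\mathcal F]+o(k)$. This coefficient can be made arbitrarily small.
\end{proof}

\subsection{Conditioning on a core}\label{SScore}
Let $L:=\ell^4$. The \emph{core} of $\cT_n$ consists of the nodes whose fringe subtrees have size greater than $L$. The \emph{pieces} $T_1,\dots,T_m$ are the maximal fringe subtrees of size at most $L$. Let $\cG$ be generated by the core, with its symbols, and by the positions and sizes $k_1,\dots,k_m$ of the pieces. The probability of a tree is a product over its nodes. Hence, given $\cG$, the pieces are independent and $T_i$ is distributed as $\cT_{k_i}$.

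\begin{lemma}\label{Lclt}
Let $g=g^{(n)}$ be uniformly bounded tolls that vanish on trees of size greater than $\ell$, and suppose that $\Gamma(g)\to v$. Then $(G(\cT_n)-n\mu_g)/\sqrt n\dto N(0,v)$, with convergence of mean and variance.
\end{lemma}

\begin{proof}
The mean and variance converge by Lemma~\ref{Lvar}. Let $M$ be the total size of the pieces with $k_i>\ell^3$. Then $n-M$ is the additive functional whose toll at a tree of size $j>L$ is one plus the total size of its branches of size at most $\ell^3$, and is zero for $j\le L$. By \eqref{dwass}, the expectation of this toll on $\{|\cT|=j\}$ is at most
\[
u_j+C\sum_d\P(\xi=d)\,d(d-1)\sum_{i\le\ell^3}iu_i\,j^{-3/2}\le C\ell^{3/2}j^{-3/2}.
\]
So \eqref{qb} and \eqref{m1} give $\E(n-M)\le Cn\ell^{3/2}L^{-1/2}=o(n)$.

We have $G(\cT_n)=\sum_iG(T_i)$. Let $V:=\Var(G(\cT_n)\mid\cG)$. Lemma~\ref{Lvar}, applied to the pieces with $k_i>\ell^3$, shows that $V\ge(v-\delta_n)M$ for some deterministic $\delta_n\to0$. On the other hand,
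\[
\E V+\Var\E[G(\cT_n)\mid\cG]=\Var G(\cT_n)=vn+o(n).
\]
It follows that $\Var\E[G(\cT_n)\mid\cG]=o(n)$. It also follows that the nonnegative variable $V-(v-\delta_n)M$ has mean $o(n)$, so $V/n\to v$ in probability.

Given $\cG$, the variable $G(\cT_n)-\E[G(\cT_n)\mid\cG]$ is a sum of independent centered terms, each $O(L)=o(\sqrt n)$, with total variance $V$. By Lindeberg's theorem, the conditional characteristic function of this sum divided by $\sqrt n$ converges in probability to $e^{-vt^2/2}$. Taking expectations completes the proof.
\end{proof}

\section{The probability of a class}\label{Sw}

For unordered trees, the largest value of $w$ on trees of size $k$ need not decay exponentially in $k$; see Olsson \cite{Ols}. The following estimates take the place of such a bound.

\begin{lemma}\label{Lgeo}
We have $w(T)\le w(T_v)$ for every node $v$ of a tree $T$. Furthermore, $\eta_n\to0$, where $\eta_n$ is defined in \eqref{eta}.
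\end{lemma}

\begin{proof}
Let $A(\tau,\tau')$ be the number of branches of $\tau'$ that lie in $\tau$. Construct a random tree $\widehat\cT_\tau$ as follows. Its root has symbol $\omega$ with probability $d(\omega)p_\omega$. A uniformly chosen branch is a fixed tree in $\tau$, and the other branches are independent copies of $\cT$. Summing over the position of a branch in $\tau$ gives
\[
A(\tau,\tau')w(\tau')=w(\tau)\P(\widehat\cT_\tau\in\tau').
\]
The law of $|\widehat\cT_\tau|-|\tau|$ does not depend on $\tau$, and it is not a point mass because $\P(\xi\ge2)>0$. Let $\rho<1$ be its largest atom. Then $\P(\widehat\cT_\tau\in\tau')\le\rho$, so $w(\tau')\le\rho w(\tau)$ whenever $A(\tau,\tau')\ge1$. This proves the first claim, and also that
\[
\sum_{\tau'}A(\tau,\tau')w(\tau')^2\le\rho w(\tau)\sum_{\tau'}A(\tau,\tau')w(\tau')=\rho w(\tau)^2.
\]
Counting nodes by depth gives $N_\tau(\tau')=\sum_{i\ge0}A^i(\tau,\tau')$, with matrix powers. Hence $\sum_{\tau'}N_\tau(\tau')w(\tau')^2\le w(\tau)^2/(1-\rho)$, and
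\[
\eta_n\le(1-\rho)^{-1}\E\bigl[\lambda(\cT)e^{-\lambda(\cT)}\bigr].
\]
This tends to $0$ by bounded convergence, since $\lambda(\cT)\to\infty$ almost surely.
\end{proof}

\begin{lemma}\label{LH}
$I(\cT_k)/k\to H$ in $L^1$, and $H>0$.
\end{lemma}

\begin{proof}
The convergence is a case of Lemma~\ref{Llln}. For the positivity, let $\theta_s:=\max_\tau\P(\cT_s\in\tau)$. Fix $d\ge2$ with $\P(\xi=d)>0$. The root of $\cT_s$ may have $d$ branches of sizes $1,\dots,1,s-d$, or $d$ branches of sizes $d+1,1,\dots,1,s-2d$. The probabilities of both events have positive limits, because $u_{s-d}/u_s$ and $u_{s-2d}/u_s$ tend to $1$. For large $s$ the two events give inequivalent trees. Thus $\log(1/\theta_s)\ge c$ for all large $s$.

Fix such an $s$. Let $M_j(T)$ be the number of branches of $T$ of size $j$, and let $Q(T):=\prod_v\prod_{j\ge s}M_j(T_v)!$. We claim that
\begin{equation}\label{wQ}
w(T)\le Q(T)\,\theta_s^{X_s(T)}.
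\end{equation}
Condition on all of $\cT$ except the contents of its fringe subtrees of size exactly $s$. These are then independent copies of $\cT_s$. Consider, in $\cT$ and in $T$, the rooted trees formed by the nodes whose fringe subtrees have size at least $s$. At most $Q(T)$ isomorphisms between them preserve the sizes of the fringe subtrees. If $\cT$ is equivalent to $T$, one of these isomorphisms pairs every fringe subtree of size $s$ with an equivalent one. For a given isomorphism this has conditional probability at most $\theta_s^{X_s(T)}$, which proves \eqref{wQ}.

Both $X_s$ and $\log Q$ are additive functionals covered by Lemma~\ref{Llln}. Also $\log M!\le\binom M2$ and $\E\binom{M_j(\cT)}2=\sigma^2u_j^2/2$. Taking logarithms in \eqref{wQ} with $T=\cT_k$, and letting $k\to\infty$, we get
\[
H\ge u_s\log(1/\theta_s)-\frac{\sigma^2}2\sum_{j\ge s}u_j^2\ge cs^{-3/2}-Cs^{-2}.
\]
This is positive for large $s$.
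\end{proof}

\begin{lemma}\label{Ltail}
For all large $n$ and all $k$,
\begin{equation}\label{tail}
\P\bigl(w(\cT_k)>n^{-6}\bigr)\le Ce^{-ck/\log n}.
\end{equation}
In particular, for large $n$, we have $w(\tau)\le n^{-6}$ whenever $|\tau|>\ell$.
\end{lemma}

\begin{proof}
Let $s:=\lceil24K\rceil$, and let $\mathcal B$ be the set of trees $T$ with $s/2\le|T|\le s$ and $w(T)\le n^{-6}$. By Lemma~\ref{LH}, $\P(\cT\in\mathcal B)\ge cs^{-1/2}$.

Read the unconditioned sequence $\omega_1,\omega_2,\dots$ in successive attempts. An attempt ends when its symbols form a code or when it has read $s$ symbols. It succeeds if it has read the code of a tree in $\mathcal B$. The attempts are independent, with mean length $\E\min(|\cT|,s)\le C\sqrt s$. By Wald's identity, the first success occurs after $O(s)$ symbols on average. So, for a suitable constant $C'$, a block of $C's$ symbols contains the code of a tree in $\mathcal B$ with probability at least $1/2$.

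Apply this to disjoint blocks within the first half of the cyclic representation of $\cT_k$. It shows that $\cT_k$ has no fringe subtree in $\mathcal B$ with probability at most $Ce^{-ck/s}$. If it has one, then $w(\cT_k)\le n^{-6}$ by Lemma~\ref{Lgeo}. This proves \eqref{tail}.

If $|\tau|=k>\ell$ and $w(\tau)>n^{-6}$, then \eqref{tail} gives $w(\tau)\le\P(\cT_k\in\tau)\le Ce^{-c\log^2n}$, a contradiction for large $n$.
\end{proof}

\begin{lemma}\label{Lasym}
Let $\phi(x)$ be $e^{-x}$ or $(1-e^{-x})/x$. Then
\[
\E\phi(\lambda(\cT))\sim2\beta K^{-1/2},\qquad1-\mu\sim2\beta K^{-1/2},\qquad\E\bigl[f(\cT)|\cT|\bigr]\sim2\beta K^{1/2}.
\]
\end{lemma}

\begin{proof}
Suppose that $k/K\to x\in(0,\infty)$ with $x\ne1$. By Lemma~\ref{LH}, $\log\lambda(\cT_k)/\log n\to1-x$ in probability. Hence, in probability,
\begin{equation}\label{point}
\phi(\lambda(\cT_k))\to\ind{x>1},\qquad f(\cT_k)\to\ind{x<1}.
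\end{equation}
We also have, for all $k$,
\begin{equation}\label{dom}
\E\phi(\lambda(\cT_k))\le C\min(1,k/K),\qquad\E f(\cT_k)\le C\min\bigl(1,(K/k)^4\bigr).
\end{equation}
For the first bound, $\phi(x)\le\min(1,1/x)$ shows that the left side is at most $n^{-1/2}+\P(I(\cT_k)>\frac12\log n)$. Now use Markov's inequality and $\E I(\cT_k)\le Ck$. For the second bound, we may assume $k\le\ell$, and then $\E f(\cT_k)\le n^{-5}+Ce^{-ck/\log n}$ by \eqref{tail}.

Sum over $k$, using $u_k\sim h\beta k^{-3/2}$. By \eqref{point}, \eqref{dom} and dominated convergence,
\begin{align*}
K^{1/2}\E\phi(\lambda(\cT))&\to\beta\int_1^\infty x^{-3/2}\,dx=2\beta,\\
K^{-1/2}\E\bigl[f(\cT)|\cT|\bigr]&\to\beta\int_0^1x^{-1/2}\,dx=2\beta.
\end{align*}
Finally, $1-\mu$ differs from $\E e^{-\lambda(\cT)}$ by at most $\P(|\cT|>\ell)=o(K^{-1/2})$.
\end{proof}

\section{The non-additive part}\label{Srem}

We use two standard inequalities for a function $Y$ of independent variables; see \cite[Theorems 3.1 and 6.2]{BLM}. The Efron--Stein inequality gives $\Var Y\le\sum_i\E(Y-Y_i)^2$ whenever $Y_i$ is a function of the variables other than the $i$th. The bounded differences inequality says that if there are $n$ variables, and changing one changes $Y$ by at most $b$, then $\P(|Y-\E Y|>t)\le2e^{-2t^2/(nb^2)}$.

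\begin{lemma}\label{LW}
$\E W^2=o(n)$.
\end{lemma}

\begin{proof}
\emph{Step 1: frequent classes.}
At most $n$ classes have $\lambda_\tau>\ell^2$. If such a class has $|\tau|\le\ell$, then looking at $\lfloor n/\ell\rfloor$ disjoint intervals in the cyclic representation gives
\[
\P(N_\tau=0)\le C\sqrt n\,(1-\ell^2/n)^{\lfloor n/\ell\rfloor}\le C\sqrt n\,e^{-\ell/2}.
\]
The other terms of \eqref{Wtau} are at most $(n+1)e^{-\ell^2}$ in absolute value. So these classes contribute $o(1)$ to $W$ in $L^2$. It remains to treat
\[
W':=\sum_{\tau\in\cC}W_\tau,\qquad\cC:=\{\tau:|\tau|\le\ell,\ \lambda_\tau\le\ell^2\}.
\]
Since $|W_\tau|\le2N_\tau+2\lambda_\tau$, we have $|W'|\le4n$. Also $w(\tau)=\tO(1/n)$ for $\tau\in\cC$, and hence $\sum_{\tau\in\cC}w(\tau)^2=\tO(1/n)$.

\emph{Step 2: a typical core.}
Recall $\cG$ from Section~\ref{SScore}. Let $\mathcal E\in\cG$ be the event that
\[
\bigl|\E[X_j(\cT_n)\mid\cG]-n\pi_j\bigr|\le n^{3/5}\quad\text{for all }j\le\ell,\qquad\text{where }\pi_j:=u_j.
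\]
In the unconditioned cyclic sequence of length $n$, the number of intervals of length $j$ that are codes has mean $nu_j$, and changing one symbol changes it by at most $j$. Thus
\[
\P\bigl(|X_j(\cT_n)-nu_j|>\tfrac12n^{3/5}\bigr)\le C\sqrt n\exp\bigl(-n^{1/5}/(2\ell^2)\bigr).
\]
Since $0\le X_j(\cT_n)\le n$, Markov's inequality applied to the conditional probability of this event shows that $\P(\mathcal E^c)=O(n^{-3})$. Hence $\mathcal E^c$ contributes $o(1)$ to $\E W'^2$.

From now on we condition on a value of $\cG$ in $\mathcal E$. All probabilities and expectations are conditional, and all estimates are uniform in this value.

\emph{Step 3: the conditional mean.}
For $\tau\in\cC$, put
\[
N_{i\tau}:=N_\tau(T_i),\quad a_{i\tau}:=\E N_{i\tau},\quad b_{i\tau}:=\P(N_{i\tau}\ge1),\quad\Lambda_\tau:=\sum_ia_{i\tau}.
\]
Then $N_\tau=\sum_iN_{i\tau}$. Each piece has size at most $L=\tO(1)$, so its cyclic representation gives $a_{i\tau}=\tO(w(\tau))$. It also shows that the expected number of pairs of disjoint fringe subtrees of $T_i$ in classes $\tau,\tau'$ is $\tO(w(\tau)w(\tau'))$. In particular,
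\begin{equation}\label{ab}
0\le a_{i\tau}-b_{i\tau}=\E(N_{i\tau}-1)_+=\tO(w(\tau)^2).
\end{equation}
Thus $1-b_{i\tau}=e^{-a_{i\tau}}+\tO(w(\tau)^2)$. There are at most $n$ independent pieces, so
\begin{equation}\label{zero}
\P(N_\tau=0)=e^{-\Lambda_\tau}+\tO(nw(\tau)^2).
\end{equation}
If $|\tau|=j$, then \eqref{m1}, applied to each piece, gives $\Lambda_\tau=w(\tau)\E X_j(\cT_n)/u_j$. By the definition of $\mathcal E$,
\begin{equation}\label{Lam}
\Lambda_\tau-\lambda_\tau=\tO(n^{3/5}w(\tau)).
\end{equation}
The terms linear in $\Lambda_\tau-\lambda_\tau$ cancel in $\E W_\tau$. More precisely, by \eqref{Wtau}, \eqref{zero} and Taylor's formula,
\[
\E W_\tau=O\bigl((\Lambda_\tau-\lambda_\tau)^2\bigr)+\tO(nw(\tau)^2)=\tO(n^{6/5}w(\tau)^2).
\]
Summing over $\cC$, we obtain
\begin{equation}\label{EW}
\E W'=\tO(n^{1/5}).
\end{equation}

\emph{Step 4: the conditional variance.}
Let $W'_i$ be $W'$ with each $N_\tau$ replaced by $N_\tau-N_{i\tau}$. Let $J_{i\tau}$ be the indicator that $\tau$ occurs in no piece other than $T_i$, and let $\cC_i$ be the set of classes in $\cC$ that occur in $T_i$. Then $W'-W'_i=A_i+B_i$, where
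\[
A_i:=\sum_{\tau\in\cC}e^{-\lambda_\tau}(N_{i\tau}-1)_+,\qquad B_i:=\sum_{\tau\in\cC_i}(e^{-\lambda_\tau}-J_{i\tau}).
\]
As $0\le A_i\le L$, \eqref{ab} gives $\E A_i^2\le L\E A_i=\tO(1/n)$.

The argument for \eqref{zero}, together with \eqref{Lam}, gives $\E J_{i\tau}=e^{-\lambda_\tau}+\tO(n^{-2/5})$. For $\tau,\tau'\in\cC$, consider
\[
\kappa_i(\tau,\tau'):=\E\bigl[(e^{-\lambda_\tau}-J_{i\tau})(e^{-\lambda_{\tau'}}-J_{i\tau'})\bigr].
\]
Suppose first that $N_\tau(\tau')=N_{\tau'}(\tau)=0$. Occurrences of $\tau$ and $\tau'$ are then disjoint, so a piece $T_r$ avoids both with probability $(1-b_{r\tau})(1-b_{r\tau'})+\tO(n^{-2})$. Multiplying over $r\ne i$ gives $\Cov(J_{i\tau},J_{i\tau'})=\tO(1/n)$, and so $\kappa_i(\tau,\tau')=\tO(n^{-2/5})$.

Suppose instead that $N_\tau(\tau')\ge1$, which includes the case $\tau=\tau'$. Then $J_{i\tau}J_{i\tau'}=J_{i\tau}$, and
\[
\kappa_i(\tau,\tau')=e^{-\lambda_\tau}(1-e^{-\lambda_{\tau'}})+\tO(n^{-2/5})\le e^{-\lambda_\tau}\lambda_{\tau'}+\tO(n^{-2/5}).
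\]
The set $\cC_i$ has at most $L$ elements and is independent of the variables $J_{i\tau}$. Also $\P(\tau'\in\cC_i)\le a_{i\tau'}$. Consequently,
\[
\E B_i^2\le2\sum_{\tau'\in\cC}a_{i\tau'}\lambda_{\tau'}\sum_\tau N_\tau(\tau')e^{-\lambda_\tau}+\tO(n^{-2/5}).
\]
By \eqref{Lam}, $\sum_ia_{i\tau'}=\Lambda_{\tau'}\le2\lambda_{\tau'}$ for large $n$. The Efron--Stein inequality and Lemma~\ref{Lgeo} now give
\[
\Var W'\le2\sum_i\bigl(\E A_i^2+\E B_i^2\bigr)\le8n\eta_n+\tO(n^{3/5})=o(n).
\]
Together with \eqref{EW} and Steps 1 and 2, this proves the lemma.
\end{proof}

\section{Two notions of equivalence}\label{Sjoint}

\subsection{Proof of Theorem \ref{T2}}
We attach an index $a\in\{1,2\}$ to $K,\lambda,f,F,\bar F$ and $\mu$. By \eqref{L2}, Lemma~\ref{Lclt} and the Cram\'er--Wold device, it suffices to show that $\Gamma(f_1,f_2)$ tends to the right side of \eqref{cov}, where $\Gamma(\cdot,\cdot)$ is the symmetric bilinear form associated with \eqref{Gamma}. As in \eqref{Gf}, and by Lemma~\ref{Lasym},
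\begin{equation}\label{bil}
\Gamma(f_1,f_2)=4\beta^2\Bigl(\sqrt r+\frac1{\sqrt r}\Bigr)-E_{12}-E_{21}-\frac1{\sigma^2}+o(1),
\end{equation}
where $E_{ab}:=\E[f_a(\cT)\bar F_b(\cT)]$.

Fix $a,b$ and write $K:=K_b$. By \eqref{dom},
\[
g_j:=\E\bigl[e^{-\lambda_b(\cT)};|\cT|=j\bigr]\le CK^{-1}j^{-1/2}.
\]
So \eqref{qb} and \eqref{m1} give $\E\bar F_b(\cT_k)\le Ck^{3/2}/K$, and therefore $u_j\E\bar F_b(\cT_j)\le C/K$. Using this in \eqref{m2}, we find
\begin{equation}\label{F2}
\E\bar F_b(\cT_k)^2\le\frac{Ck}K\sum_{j\le k}q_k(j)+Ck^2\Bigl(\sum_{j\le k}g_j\Bigr)^2\le C\Bigl(\frac{k^2}K+\frac{k^3}{K^2}\Bigr).
\end{equation}

Now let $k/K\to x\in(0,\infty)$. By \eqref{llt}, $q_k(j)\sim\sqrt{k/(k-j)}$ when $k-j\to\infty$. Hence \eqref{m1}, \eqref{point} and dominated convergence give
\[
K^{-1/2}\E\bar F_b(\cT_k)\to\beta x^{3/2}\int_0^x\frac{\ind{y>1}\,dy}{y^{3/2}(x-y)^{1/2}}=2\beta\sqrt{x(x-1)_+}.
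\]
For $x\ne K_a/K_b$, \eqref{point} shows that $f_a(\cT_k)\to\ind{x<K_a/K_b}$ in $L^2$. By \eqref{F2} and the Cauchy--Schwarz inequality,
\[
K^{-1/2}\E\bigl[f_a(\cT_k)\bar F_b(\cT_k)\bigr]\to2\beta\sqrt{x(x-1)_+}\;\ind{x<K_a/K_b}.
\]
The same inequality and \eqref{dom} bound the left side by $C(z+z^{3/2})\min(1,z^{-2})$, where $z=k/K$. This bound is integrable against $z^{-3/2}\,dz$. Summing with the weights $u_k$, we get
\[
E_{ab}\to2\beta^2\int_0^{K_a/K_b}\frac{\sqrt{(x-1)_+}}x\,dx.
\]
Since $K_1/K_2=r\le1$, this says that $E_{12}\to0$ and
\[
E_{21}\to4\beta^2\Bigl(\sqrt{\frac{1-r}r}-\arccos\sqrt r\Bigr).
\]
Substituting in \eqref{bil}, with $4\beta^2=2/(\pi\sigma^2)$, gives \eqref{cov}.\qed

\subsection{An example: full binary trees}
Take $\Omega=\{0,2\}$, with $d(\omega)=\omega$ and $p_0=p_2=\frac12$. Then $\sigma^2=1$, and $\cT_n$ is a uniformly random full binary tree with $N=(n+1)/2$ leaves. Let $D_1$ count ordered and $D_2$ unordered fringe subtrees. Theorem~\ref{T1} gives, for both,
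\[
\Var D_a(\cT_n)\sim\Bigl(\frac8\pi-2\Bigr)N\approx0.546\,N.
\]
Here $H_1=\log2$ and $H_2=\frac12(1+\kappa)\log2$, where $\kappa\approx0.271$ is the probability that two independent copies of $\cT$ are isomorphic. By \eqref{mn}, the two means are asymptotic to $N/\sqrt{\log N}$ times approximately $1.329$ and $1.059$. The first constant is the one in \cite{FSS}, and the second agrees with the lower bound in \cite{SW}. By Theorem~\ref{T2}, with $r=(1+\kappa)/2$, the correlation between the two counts tends to approximately $0.87$.

\end{document}
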